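\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{quest}{Question}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}

\title{A Giroux correspondence for spinal open books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We introduce a move on spinal open books, called vertebral stabilization,
which absorbs a vertebra into the pages. We show that two spinal open books on
a closed three-manifold support isotopic contact structures if and only if they
become isotopic after vertebral stabilizations and positive Hopf plumbings. We
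also define left-veering arcs for spinal open books, and prove that they
characterize overtwistedness. This answers two questions of Min, Roy and Wang
in \cite{mrw}.
\end{abstract}

\section{Introduction}

An open book divides a closed oriented three-manifold into a surface bundle over
the circle and some solid tori $D^2\times S^1$. In a \emph{spinal open book},
as defined by Lisi, Van Horn-Morris and Wendl \cite{lvw}, the solid tori are
replaced by products $V\times S^1$, where each $V$ is a compact surface with
boundary, called a \emph{vertebra}. The surface bundle may be disconnected, and
a page may meet a boundary torus several times. Every spinal open book $\pi$
supports a contact structure $\xi_\pi$, unique up to isotopy. Such
decompositions appear on the boundaries of Lefschetz fibrations over arbitrary
surfaces, and are used to classify and to obstruct symplectic fillings.

Two theorems allow contact structures to be studied through ordinary open
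books. Giroux \cite{giroux} showed that any two open books supporting the same
structure are related by positive Hopf plumbings. Honda, Kazez and Mati\'c
\cite{hkm}, extending a criterion of Goodman \cite{goodman}, showed that a
structure is overtwisted exactly when the monodromy of some supporting open book
moves an arc to the left.

Neither statement holds as it stands for spinal open books. Hopf plumbing cannot
alter a vertebra other than a disk, and often cannot be performed at all. And if
no page or vertebra is a disk, then $\xi_\pi$ is tight however far to the left
the monodromy moves arcs (see section \ref{examples}). Min, Roy and Wang ask
what should be true instead.

\begin{quest}[{\cite[Questions 5.4 and 5.5]{mrw}}]
For which notion of stabilization does the Giroux correspondence hold for spinal
open books? Is there a notion of right- and left-veering for spinal open books
which characterizes overtwistedness?
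\end{quest}

In this paper we answer both questions, with no restriction on the pages, the
vertebrae or the multiplicities. One new move is needed. It makes a chosen
vertebra part of the page, at the cost of some new binding circles, and we call
it \emph{vertebral stabilization}. By a \emph{stabilization} of $\pi$ we mean
the result of finitely many vertebral stabilizations and positive Hopf
plumbings.

\begin{thm}\label{main}
Two spinal open books on a closed oriented three-manifold $M$ support isotopic
contact structures if and only if they have isotopic stabilizations. Thus
$\pi\mapsto\xi_\pi$ is a bijection from spinal open books on $M$, up to isotopy
and stabilization, to contact structures on $M$, up to isotopy.
\end{thm}

Our left-veering arcs (definition \ref{veerdef}) may lie in a page or in a
vertebra. They have to start next to a disk, and even an arc which is not moved
at all may be left-veering, depending on where it ends. A spinal open book
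without such arcs is \emph{right-veering}.

\begin{thm}\label{criterion}
A contact structure is tight if and only if every spinal open book supporting it
is right-veering. Equivalently, $\xi_\pi$ is overtwisted if and only if $\pi$
has a common stabilization with a spinal open book that has a left-veering arc.
\end{thm}

Both theorems are deduced from their classical counterparts. Given a
trivialization $\theta$ of the spine, vertebral stabilization turns $\pi$ into
an ordinary open book $O(\pi,\theta)$, whose page and monodromy we compute. The
next result says that our definition of veering is the one which this
construction dictates.

\begin{thm}\label{compare}
The pair $(\pi,\theta)$ has a left-veering arc if and only if the monodromy of
$O(\pi,\theta)$ moves some arc to the left.
\end{thm}

Some classes of spinal open books have been converted to ordinary ones before.
Baker, Etnyre and Van Horn-Morris \cite{bev} treat rational open books, which
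covers disk vertebrae of higher multiplicity. Klukas \cite{klukas} treats
binding sums, where the vertebra is an annulus. An algorithm for the boundaries
of positive allowable nearly Lefschetz fibrations is pointed out in \cite{mrw}.
Our construction multiplies two circle-valued maps. This device is familiar
from fibered graph links \cite{en} and from Fried's sums of surfaces of section
\cite{fried}. In the simplest cases it produces open books first written down
by Gay \cite{gay}.

Section \ref{background} collects definitions and the results we quote. In
section \ref{stabilization} we define the new move and prove theorem
\ref{main}. In section \ref{associated} we describe $O(\pi,\theta)$. Section
\ref{veering} introduces left-veering arcs and proves theorems \ref{compare}
and \ref{criterion}. In section \ref{examples} we look at two families in which
overtwistedness can be read off from a single spinal open book.

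\section{Background}\label{background}

\subsection{Conventions}

Throughout, $M$ is a closed, connected, oriented three-manifold, contact
structures are positive and co-oriented, and $S^1=\rr/2\pi\zz$. Arcs are
oriented and properly embedded.

Let $(s,y)$ be positively oriented coordinates on an annulus $[0,1]\times S^1$,
and let $\kappa>0$. A map $(s,y)\mapsto(s,y+\eta(s))$ is a \emph{left twist by
$\kappa$ turns} if $\eta(1)-\eta(0)=2\pi\kappa$, and a \emph{right twist by
$\kappa$ turns} if $\eta(1)-\eta(0)=-2\pi\kappa$. This does not depend on which
end of the annulus is $s=0$. A right twist by one turn is a positive Dehn twist.

Let $S$ be a compact connected oriented surface, and $f$ an
orientation-preserving diffeomorphism of $S$ which fixes a boundary circle $c$
pointwise. Choose a boundary component $\wt c$ of the universal cover $\wt S$
above $c$, and let $\wt f$ be the lift of $f$ fixing $\wt c$ pointwise. The set
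$\partial\wt S\setminus\wt c$ is linearly ordered from left to right, as seen
from $\wt c$, and $\wt f$ preserves this order. Given an arc $a$ starting on
$c$, let $e(a)$ be the endpoint of a lift starting on $\wt c$. We say that $f$
\emph{moves $a$ left}, \emph{fixes $a$}, or \emph{moves $a$ right}, according as
\[ \wt f(e(a))<e(a),\qquad \wt f(e(a))=e(a),\qquad \wt f(e(a))>e(a). \]
If $e(a)\in\wt c$, then $a$ is fixed. We do not require $f$ to fix the other
boundary circles.

\subsection{Spinal open books}

A \emph{spinal open book} $\pi$ on $M$ is a decomposition $M=M_\Sigma\cup M_P$
along tori into the \emph{spine} and the \emph{paper}, with two fibrations. The
first is an oriented circle bundle $\pi_\Sigma\colon M_\Sigma\to\Sigma$ over a
compact oriented surface. The components of $\Sigma$ are the \emph{vertebrae}.
The second is a fibration $\pi_P\colon M_P\to S^1$, normalized to have connected
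fibers on each component of $M_P$. These fibers are the \emph{pages}, and are
co-oriented by $d\pi_P$. All vertebrae and pages have nonempty boundary.

The fibrations are related as follows. Around the torus over each circle
$c\subset\partial\Sigma$ there are positively oriented coordinates
$(t,\phi,\theta)\in(-1,3]\times S^1\times S^1$, in which the spine is
$\{t\le0\}$, its fibers are oriented by $\theta$, and
\[ \pi_\Sigma=(t,\phi)\quad\text{for }t\le0,\qquad
   \pi_P=m_c\phi\quad\text{for }t\ge0. \]
(This is the smooth overlap condition of \cite{lvw}, which we make part of the
definition.) The integer $m_c\ge1$ is the \emph{multiplicity} of $c$. We call
$\{0\le t\le3\}$ the \emph{collar} of $c$. The collars are taken disjoint, and
may be as thin as we like. For a vertebra $V$ put
$m_V=\sum_{c\subset\partial V}m_c$.

A \emph{framing} is a map $\theta\colon M_\Sigma\to S^1$ which trivializes the
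spine. We always choose the coordinate $\theta$ above to extend the framing.
Take a vector field on $M_P$ on which $d\pi_P$ equals $1$, and which is
$\partial_\phi/m_c$ on each collar. Its time $2\pi$ flow, restricted to
$\pi_P^{-1}(0)$, is the \emph{monodromy} $\mu$ of $(\pi,\theta)$. Near the
boundary, $\mu$ preserves $t$ and $\theta$, and it cyclically permutes the $m_c$
boundary circles lying over $c$.

A component of the spine is a \emph{binding component} if its vertebra is a disk
of multiplicity one. There $\pi_P$ extends, as the angular coordinate, to the
complement of the core circle. Up to isotopy such a component is the same thing
as a binding circle in the usual sense, and ordinary open books are the spinal
open books all of whose spine components are binding components.

If both ends of an arc in a page lie on binding components, we can plumb a
positive Hopf band along it. This is the usual operation, which alters the open
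book only in a ball around the arc \cite{gabai,giroux}. We call it a \emph{Hopf
stabilization}.

\subsection{Supported contact structures}

A \emph{Giroux form} for $\pi$ is a contact form $\alpha$ such that $d\alpha$ is
positive on the interior of each page, and the Reeb field $R_\alpha$ is
positively tangent to the fibers of $\pi_\Sigma$. Giroux forms exist and have
isotopic kernels \cite{lvw}, which defines the \emph{supported} structure
$\xi_\pi$. We need to recognize $\xi_\pi$ from somewhat less information. The
proof is the standard uniqueness argument.

\begin{lem}\label{test}
Let $\alpha$ be a contact form such that:
\begin{enumerate}
\item $d\alpha$ is positive on the interior of each page;
\item $\alpha$ is positive on the fibers of $\pi_\Sigma$;
\item $(\pi_\Sigma^*\lambda)(R_\alpha)\ge0$ for some one-form $\lambda$ on
$\Sigma$ which has $d\lambda>0$ and is of the form $u_c(t)\,d\phi$, with
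$u_c>0$, near each boundary circle $c$.
\end{enumerate}
Then $\ker\alpha$ is isotopic to $\xi_\pi$.
\end{lem}

\begin{proof}
Let $\alpha_0$ be a Giroux form and put $\alpha_s=(1-s)\alpha_0+s\alpha$. The
form $\alpha_0$ also satisfies the three conditions, with the same $\lambda$.
Choose $\epsilon>0$ so that $\alpha_0$ and $\alpha$ are both positive on
$\partial_\theta$ where $0\le t\le\epsilon$. For a large constant $C$, extend
each $u_c$ to a nondecreasing function equal to $Cm_c$ for $t\ge\epsilon$. Let
$\sigma$ be the one-form equal to $\pi_\Sigma^*\lambda$ on the spine, to
$u_c\,d\phi$ on the collars, and to $C\,d\pi_P$ elsewhere. Then
$\sigma\wedge d\sigma=0$, so
\[ (\alpha_s+K\sigma)\wedge d(\alpha_s+K\sigma)
 =\alpha_s\wedge d\alpha_s+K(\alpha_s\wedge d\sigma+\sigma\wedge d\alpha_s). \]
For $s=0,1$ we have
$\sigma\wedge d\alpha_s=\sigma(R_{\alpha_s})\,\alpha_s\wedge d\alpha_s$, and both
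terms in the last bracket are nonnegative. The first is positive on the spine,
and the second on the interior of the paper. The bracket is affine in $s$, so it
is positive for all $s\in[0,1]$. Hence $\alpha_s+K\sigma$ is contact for all
$K\ge0$ when $s=0,1$, and for all $s$ when $K$ is large. Gray's theorem finishes
the proof.
\end{proof}

For an ordinary open book, lemma \ref{test} applies to any form compatible with
it in Giroux's sense: take the spine thin, and $\lambda=r^2d\phi$. So the two
meanings of support agree. We use the following two theorems about ordinary open
books. Detailed proofs of the first are given in \cite{bhh,lv}.

\begin{thm}[Giroux \cite{giroux}]\label{girouxthm}
Every contact structure on $M$ is supported by an open book. Two open books
support isotopic contact structures if and only if they become isotopic after
Hopf stabilizations.
\end{thm}

\begin{thm}[{Honda--Kazez--Mati\'c \cite[Theorem 1.1]{hkm}}]\label{hkmthm}
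A contact structure is overtwisted if and only if it is supported by an open
book whose monodromy moves some arc left.
\end{thm}

The ``only if'' part also follows from the proof of \cite[Theorem
5.1]{goodman}, which provides an open book with a negative Hopf band as a
summand.

\section{Vertebral stabilization}\label{stabilization}

Fix a framing $\theta$ and a vertebra $V$, and let $N=M_P\cup(V\times S^1)$. We
have a circle-valued map $e^{i\pi_P}$ on the first part of $N$, and another,
$e^{i\theta}$, on the second. We will extend each over $N$, allowing it to
vanish along some circles, and multiply them.

Choose a smooth function $h\colon V\to\cc$ which equals $e^{im_c\phi}$ near each
boundary circle $c$, and whose zeros are nondegenerate and positive. Such a
function exists, with exactly $m_V$ zeros. Indeed the given map on $\partial V$
has total degree $m_V$, so it extends to a circle-valued map on the complement
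of $m_V$ small disks, with degree one around each. Regard $h$ as a function on
$V\times S^1$, and extend it over $M_P$ by $e^{i\pi_P}$.

Next choose a smooth function $\rho(t)$ with $\rho=0$ for $t\le1$, $\rho=1$ for
$t\ge2$, $\rho'>0$ on $(1,2)$, and $\rho(3/2)=1/2$. Define $k\colon N\to\cc$ by
\[ k=\begin{cases}
 e^{i\theta}&\text{on }V\times S^1,\\
 (1-\rho(t))e^{i\theta}+\rho(t)&\text{on the collars of the circles }
      c\subset\partial V,\\
 1&\text{elsewhere.}
\end{cases} \]
Put $G=hk$, let $Z=G^{-1}(0)$, and let $\Theta=\arg G$ on $N\setminus Z$.

\begin{defn}
The \emph{vertebral stabilization} $\pi^V$ of $\pi$ along $V$ is the following
decomposition, for $\delta>0$ small. Its paper is $\{|G|\ge\delta\}$, fibered by
$\Theta$. Its spine consists of $\{|G|\le\delta\}$, each component of which is
fibered over a disk by $G$, together with the components of $M_\Sigma$ other
than $V\times S^1$.
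\end{defn}

Any choice of framing, collars, $h$ and $\rho$ is allowed, just as any arc is
allowed in a Hopf stabilization.

\begin{lem}\label{welldef}
The decomposition $\pi^V$ is a spinal open book. In it $V\times S^1$ has been
replaced by $m_V+|\pi_0(\partial V)|$ binding components, while the other
vertebrae and their multiplicities are unchanged.
\end{lem}

\begin{proof}
The set $Z$ consists of the $m_V$ fibers over the zeros of $h$, and of one
circle $K_c=\{t=3/2,\ \theta=\pi\}$ for each $c\subset\partial V$. Along the
fibers, $G$ pulls back the area form of $\cc$ to a positive area form of $V$.
Along $K_c$ we have $|h|=1$ and $dk=2\rho'\,dt-\frac i2\,d\theta$, so the
pull-back is $-\rho'\,dt\wedge d\theta$. Thus $G$ is a submersion near $Z$. Its
fibers are oriented by $\partial_\theta$ on the first kind of component and by
$\partial_\phi$ on the second, since
$-dt\wedge d\theta\wedge d\phi=dt\wedge d\phi\wedge d\theta$. For small $\delta$,
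the set $\{|G|\le2\delta\}$ is therefore a tubular neighborhood of $Z$, with
$(|G|,\Theta)$ as polar coordinates on the disk factor.

From the definitions,
\begin{equation}\label{derivs}
\begin{aligned}
 \partial_\theta\Theta&=1&&\text{on }V\times S^1\text{, and where }t\le1
       \text{ in the collars of }\partial V,\\
 \partial_\phi\Theta&=m_c&&\text{on the whole collar of each }c\subset\partial V,\\
 \Theta&=\pi_P&&\text{where }t\ge2\text{ in these collars, and on the rest of }M_P.
\end{aligned}
\end{equation}
So $\Theta$ is a submersion on the compact manifold $\{|G|\ge\delta\}$. It is
also a submersion on the boundary, and hence a fibration. The component which
meets $V\times S^1$ contains a meridian of $Z$, on which $\Theta$ has degree
one, so its fibers are connected. The other components of the paper, and the
collars of the other vertebrae, have not changed.
\end{proof}

\begin{thm}\label{preserve}
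The spinal open books $\pi$ and $\pi^V$ support isotopic contact structures.
\end{thm}

We will build a Giroux form for $\pi$ whose Reeb field is also transverse to the
new pages. The only place where care is needed is the region $1\le t\le2$, in
which $\partial_\theta\Theta$ takes both signs and is unbounded. We arrange for
the Reeb field to have no $\partial_\theta$ component there.

\begin{proof}
Choose a smooth positive function $g(t)$ with $g=1$ for $t\le0$ and $g'<0$ for
$t>0$. In a collar the pages are oriented by $-dt\wedge d\theta$, so
$d(g\,d\theta)$ is positive on them for $t>0$. Since $g>0$, the form
$g\,d\theta$ extends over each page to a one-form whose differential is positive
on the interior. The set of such extensions is convex and is preserved by $\mu$.
Interpolating along the mapping torus, as in \cite{tw}, gives a one-form $\beta$
on $M$ which equals $d\theta$ on the spine and $g\,d\theta$ on the collars, and
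has $d\beta>0$ on the interior of every page.

For each $c\subset\partial\Sigma$ choose a positive function $u_c(t)$ with
$u_c'>0$ for $t<1$ and $u_c=m_c$ for $t\ge1$. Extend $u_c\,d\phi$ from a
neighborhood of $\partial\Sigma$ to a one-form $\lambda$ on $\Sigma$ with
$d\lambda>0$. Let $\sigma$ equal $\pi_\Sigma^*\lambda$ on the spine,
$u_c\,d\phi$ on the collars, and $d\pi_P$ elsewhere. On these three regions the
form $\beta\wedge d\sigma+\sigma\wedge d\beta$ is respectively
\[ d\theta\wedge d\lambda,\qquad
   (u_c'g-u_cg')\,dt\wedge d\phi\wedge d\theta,\qquad d\pi_P\wedge d\beta, \]
and all three are positive. As $\sigma\wedge d\sigma=0$, the form
$\alpha=\beta+K\sigma$ is contact for $K$ large. It is a Giroux form for $\pi$.

Its Reeb field $R$ equals $\partial_\theta$ on the spine, and on the collar of
$c$ it is a positive multiple of
\[ -g'(t)\,\partial_\phi+Ku_c'(t)\,\partial_\theta. \]
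We claim that $d\Theta(R)>0$ on the interior of $N\setminus Z$, and check this
using \eqref{derivs}. On $V\times S^1$ we have $d\Theta(R)=1$. Where
$0\le t\le1$ in a collar of $\partial V$, it is a positive multiple of
$-m_cg'+Ku_c'>0$. Where $1\le t\le2$ we have $u_c'=0$, so it is a positive
multiple of $-m_cg'>0$. Everywhere else it is $d\pi_P(R)>0$.

Now apply lemma \ref{test} to $\alpha$ and $\pi^V$. The claim gives condition
(1). The form $\alpha$ is positive on $Z$, with the orientation found in lemma
\ref{welldef}, because $\alpha(\partial_\theta)=1$ on the spine and
$\alpha(\partial_\phi)=Km_c$ on $K_c$. So it is positive on all nearby fibers of
$G$, which gives (2) once $\delta$ is small. (Decreasing $\delta$ changes
$\pi^V$ only by an isotopy.) For (3), use $\lambda$ on the old vertebrae and
$|G|^2d\Theta$ on the new disks; the claim again gives the required inequality.
Hence $\ker\alpha$ is supported by $\pi^V$, up to isotopy.
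\end{proof}

Stabilizations along different vertebrae alter the fibration on disjoint sets,
so they can be performed in any order.

\begin{defn}
The \emph{associated open book} $O(\pi,\theta)$ is obtained from $\pi$ by
stabilizing along every vertebra which does not belong to a binding component,
using the framing $\theta$.
\end{defn}

By lemma \ref{welldef} this is an ordinary open book, and by theorem
\ref{preserve} it supports $\xi_\pi$.

\begin{proof}[Proof of theorem \ref{main}]
Vertebral stabilization preserves the contact structure by theorem
\ref{preserve}. Suppose that $\pi'$ is a Hopf stabilization of $\pi$. The ball
in which they differ is disjoint from the non-binding components of the spine,
and we may choose the collars of those components to miss it too. Make the same
choices there for $\pi$ and $\pi'$. Then the open book associated to $\pi'$ is
the Hopf stabilization, in the same ball, of the one associated to $\pi$. By
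theorem \ref{girouxthm}, $\xi_{\pi'}$ is isotopic to $\xi_\pi$.

Conversely, suppose that $\pi_1$ and $\pi_2$ support isotopic contact
structures, and choose framings $\theta_1,\theta_2$. The ordinary open books
$O(\pi_i,\theta_i)$ then support isotopic structures, so they become isotopic
after Hopf stabilizations. The results are stabilizations of $\pi_1$ and
$\pi_2$. Finally, $\pi\mapsto\xi_\pi$ is onto by the first part of theorem
\ref{girouxthm}.
\end{proof}

\section{The associated open book}\label{associated}

We now find the page and the monodromy. For use in section \ref{examples} we
allow some binding components to be stabilized as well.

\begin{thm}\label{page}
Let $\mathcal V$ be a set of vertebrae of $(\pi,\theta)$ which includes all those
of non-binding components. Let $(S,f)$ be the page and monodromy of the open
book obtained by stabilizing along each $V\in\mathcal V$. Then $S$ is a union,
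along circles, of the following $f$-invariant pieces.
\begin{enumerate}
\item For each component of $M_P$, a copy $P^\flat$ of its page $P$. Here
$f=\mu$.
\item For each $V\in\mathcal V$, a copy $V^\flat$ of $V$ with $m_V$ open disks
removed. Here $f$ is the identity.
\item For each boundary circle $c$ of each $V\in\mathcal V$, an annulus $N_c$,
the \emph{neck}, attached to $V^\flat$ along $c$. Here $f$ is a left twist by
$1/m_c$ turns.
\item For each such $c$, a connected $m_c$-fold cyclic cover $Q_c$ of a pair of
pants. It has $m_c+2$ boundary circles. One is attached to $N_c$, and $m_c$ are
attached to the circles of $\partial P^\flat$ lying over $c$. Here $f$ generates
the deck group.
\item An annulus, called a \emph{cuff}, attached to each of the $m_V$ remaining
boundary circles of $V^\flat$, and to the remaining boundary circle of $Q_c$.
Here $f$ is a right twist, by one turn in the first case and by $1/m_c$ turns in
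the second.
\end{enumerate}
\end{thm}

\begin{proof}
The page is $\Theta^{-1}(0)$. Cut it along the tori $t=0,1,2$ in the collars of
the stabilized vertebrae, and along $|G|=2\delta$. The parts with
$\delta\le|G|\le2\delta$ are the cuffs. The other parts are as follows.

Beyond $t=2$ we have the old pages with their collars shortened, which we call
$P^\flat$. In $V\times S^1$ we have the graph $\theta=-\arg h$ over
$V^\flat=\{|h|\ge2\delta\}$. For $0\le t\le1$ we have the annulus
$N_c=\{m_c\phi+\theta=0\}$, on which $(t,\phi)$ are positively oriented
coordinates. For $1\le t\le2$ we have
\[ Q_c=\{m_c\phi+\arg k(t,\theta)=0,\ |k|\ge2\delta\}. \]
Forgetting $\phi$ makes this an $m_c$-fold cyclic cover of the pair of pants
$\{(t,\theta):1\le t\le2,\ |k|\ge2\delta\}$. The map $\arg k$ has degree $\pm1$
on the circles $t=1$ and $|k|=2\delta$, and degree $0$ on $t=2$. So the first
two have connected preimage, and the third has $m_c$ preimages.

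Choose a function $v(t)$ which rises from $0$ near $t=0$ to $1$ near $t=1$.
Define a vector field $X$ on the new paper by
\[ X=\partial_\theta\ \text{ on }V\times S^1,\qquad
   X=(1-v)\,\partial_\theta+\frac{v}{m_c}\,\partial_\phi\ \text{ for }0\le t\le1,
\]
and elsewhere as the field which defines $\mu$. In particular
$X=\partial_\phi/m_c$ for $1\le t\le3$. By \eqref{derivs} we have
$d\Theta(X)=1$. Also $X$ preserves $t$ and $|G|$. Its time $2\pi$ flow is $\mu$
on $P^\flat$, the identity on $V^\flat$, the map
$(t,\phi)\mapsto(t,\phi+2\pi v(t)/m_c)$ on $N_c$, and the map
$\phi\mapsto\phi+2\pi/m_c$ on $Q_c$. This is what (1)--(4) assert.

To obtain the monodromy we must still make the orbits meridians along the new
boundary tori. Near a component of $Z$ use the positively oriented coordinates
$(r,\Theta,\vartheta)$, where $r=|G|$, and where $\vartheta=\theta$ near a fiber
and $\vartheta=\phi$ near $K_c$. In these coordinates
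$X=\partial_\Theta+\kappa\,\partial_\vartheta$, with $\kappa=1$ and
$\kappa=1/m_c$ respectively, and the orbits of $\partial_\Theta$ are meridians.
Replace $\kappa$ by a function $w(r)$ rising from $0$ near $r=\delta$ to $\kappa$
near $r=2\delta$. The return map on the cuff becomes
$\vartheta\mapsto\vartheta+2\pi w(r)$. Since $(r,-\vartheta)$ are positively
oriented coordinates on the cuff, this is a right twist by $\kappa$ turns.
\end{proof}

In particular
\[ \chi(S)=\sum_P\chi(P)+\sum_{V\in\mathcal V}\bigl(\chi(V)-2m_V\bigr), \]
where the first sum has one term for each component of the paper. When all
multiplicities are one, $f$ is the product of $\mu$, a negative Dehn twist about
each neck, and a positive Dehn twist about each new boundary circle.

\begin{rem}
If $V$ is the disk of a binding component, then $V^\flat$ is an annulus, and the
twists on its neck and cuff cancel. What is left is the old page with one more
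hole and a positive twist around it. So in this case the move is a Hopf
stabilization along a boundary-parallel arc.

Neither kind of move can be left out of theorem \ref{main}. Hopf stabilization
does not change the non-binding vertebrae. Vertebral stabilization adds only
periodic pieces and twists to the monodromy, so it neither creates nor destroys
pseudo-Anosov pieces, whereas Hopf stabilization can create them.
\end{rem}

\section{Left-veering arcs}\label{veering}

Each boundary circle $c$ of a vertebra is adjacent to one component of the
paper. We refer to the pages of that component as \emph{the pages at $c$}.

\begin{defn}\label{veerdef}
An arc $a$ is \emph{left-veering} for $(\pi,\theta)$ if one of the following
holds.
\begin{enumerate}
\item The arc lies in a page, starts on a binding component, and is moved left
by $\mu$.
\item The arc lies in a page, starts on a binding component, ends on a
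non-binding component, and is fixed by $\mu$.
\item The arc lies in a vertebra, starts on a circle at which the pages are
disks, and ends on a circle at which they are not.
\end{enumerate}
We say that $\pi$ has a left-veering arc if $(\pi,\theta)$ has one for some
framing $\theta$. Otherwise $\pi$ is \emph{right-veering}.
\end{defn}

For an ordinary open book only (1) can occur, and we recover the definition of
\cite{hkm}. Case (3) is case (2) with the roles of pages and vertebrae
exchanged, a vertebra having trivial monodromy. For an example of (2), take
annular pages with trivial monodromy, running between a disk and a vertebra of
positive genus.

To prove theorem \ref{compare} we follow arcs through the pieces of theorem
\ref{page}. Let $(S,f)$ be the page and monodromy of $O(\pi,\theta)$. Since only
non-binding vertebrae have been stabilized,
\[ \chi(V^\flat)=\chi(V)-m_V<0\qquad\text{and}\qquad\chi(Q_c)=-m_c<0, \]
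and $f$ has finite order on these pieces. We call them the \emph{periodic
pieces}.

We first simplify the picture near the disk pages. Suppose that the pages at a
circle $c\subset\partial V$ are disks, so that $m_c=1$. Then the union of $N_c$,
$Q_c$, its cuff and the disk $P^\flat$ is an annulus, on which $f$ is isotopic
to the product of a negative and a positive Dehn twist. Isotope $f$ to the
identity on this annulus, and regard the annulus as part of $V^\flat$. The
circle $c$ then becomes a boundary circle of $S$ with no cuff, which we call
\emph{free}.

After this, no circle between two pieces bounds a disk in $S$. Indeed such a
disk would be a union of pieces containing no cuff. Every periodic piece is
adjacent to a cuff and is not itself a disk, and the inner circle of a cuff
cannot bound a disk unless $S$ is one. If any vertebra was stabilized then $S$
has at least two boundary circles, so the disk would contain no periodic piece.
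It would then be a single disk $P^\flat$, and these have been absorbed. Hence
every piece is $\pi_1$-injective.

Fix a boundary circle $c_0$ of $S$, a lift $\wt c_0$, and the lift $\wt f$ fixing
it. By a \emph{line} we mean a lift of a boundary circle of a piece. The
\emph{shadow} of a line $\ell\ne\wt c_0$ is the set of points of
$\partial\wt S$ which $\ell$ separates from $\wt c_0$, or $\ell$ itself if
$\ell\subset\partial\wt S$. Each lift $\wt W$ of a piece has one boundary line
nearest to $\wt c_0$, possibly $\wt c_0$ itself, and we call its other boundary
lines \emph{exits}. The exits are ordered from left to right. Their shadows are
ordered in the same way, and partition the shadow of the nearest line (or
$\partial\wt S\setminus\wt c_0$, if that line is $\wt c_0$).

\begin{lem}\label{shadow}
Let $\ell\neq\wt c_0$ be a line. In each of the following cases, $\wt f$ moves
every point of the shadow of $\ell$ strictly to the left. The same holds with
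left replaced by right throughout.
\begin{enumerate}
\item[(a)] The line $\ell$ is an exit of an $\wt f$-invariant lift of a piece,
and $\wt f(\ell)$ is an exit to the left of $\ell$.
\item[(b)] The map $\wt f$ translates $\ell$ along itself to the left, and the
piece immediately beyond $\ell$ is periodic.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because $\wt f$ carries the shadow of $\ell$ to the shadow of
$\wt f(\ell)$.

For (b), let $\wt W$ be the lifted piece beyond $\ell$. It is
$\wt f$-invariant. Choose $n>0$ with $f^n=\mathrm{id}$ on $W$. On $\wt W$ the map
$\wt f^n$ is a deck transformation which translates $\ell$ to the left. Since
$\chi(W)<0$, we can give $W$ a hyperbolic metric with geodesic boundary, and
then this deck transformation is a hyperbolic translation with axis $\ell$. It
moves every exit of $\wt W$ strictly to the left. As $\wt f$ preserves the order
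of the exits, it does the same. Now apply (a) to each exit.
\end{proof}

\begin{proof}[Proof of theorem \ref{compare}]
There are three kinds of boundary circle $c_0$ of $S$. For each we decide when
$f$ moves some arc starting on $c_0$ to the left.

\medskip
\noindent\emph{Case 1: $c_0$ lies on a cuff.} The exit of the lifted cuff is
translated to the right, and beyond it is a periodic piece. Its shadow is all of
$\partial\wt S\setminus\wt c_0$. By lemma \ref{shadow}(b), no arc starting on
$c_0$ is moved left.

\medskip
\noindent\emph{Case 2: $c_0$ is a free circle of $V^\flat$.} The lift of
$V^\flat$ containing $\wt c_0$ is fixed pointwise. An exit covering a free
circle is therefore fixed pointwise. An exit leading into a cuff has as its
shadow a line which is translated to the right. If an exit leads into a neck
$N_c$, then the far side of the lifted neck is translated to the left, and
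beyond it lies a lift of $Q_c$. So the whole shadow moves left, by lemma
\ref{shadow}(b). In that event, an arc from $c_0$ through $V^\flat$, $N_c$, $Q_c$
and its cuff is moved left.

Thus some arc from $c_0$ is moved left exactly when $V^\flat$ still has a neck,
that is, when the pages at some circle of $\partial V$ are not disks. This says
that a left-veering arc of type (3) starts on $c_0$.

\medskip
\noindent\emph{Case 3: $c_0$ lies on a binding component of $\pi$.} Then
$c_0\subset\partial P^\flat$ for some page $P$, and we identify $(P^\flat,f)$
with $(P,\mu)$. We show that $f$ moves an arc from $c_0$ left exactly when a
left-veering arc of type (1) or (2) starts on $c_0$.

Let $a\subset P^\flat$ be such a left-veering arc, and let $\ell$ be the exit
containing $e(a)$. If $a$ ends on a binding component, it is already an arc of
$S$ which $f$ moves left. Otherwise a lift $\wt Q$ of some $Q_c$ lies beyond
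$\ell$.

If $a$ has type (1), then either $\wt f(\ell)$ is an exit to the left of $\ell$,
or $\wt f$ translates $\ell$ to the left. By lemma \ref{shadow}, the shadow of
$\ell$ moves left. Extending $a$ through $Q_c$ and its cuff gives an arc of $S$
which is moved left.

If $a$ has type (2), then $\mu$ preserves the circle on which $a$ ends, so
$m_c=1$. Hence $f$ is the identity on $Q_c$. Since $\wt f$ fixes $e(a)$, it
fixes $\wt Q$ pointwise. Extend $a$ through $Q_c$, across the neck $N_c$, and
through $V^\flat$ and one of its cuffs. The lifted arc enters a lifted neck
whose near side is fixed pointwise, so that its far side is translated to the
left. Beyond it lies the periodic piece $V^\flat$. By lemma \ref{shadow}(b), the
extended arc is moved left.

Conversely, suppose that no left-veering arc starts on $c_0$, and let $b$ be any
arc of $S$ starting there. Isotope $b$, fixing its endpoints, to cross the
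frontier of $P^\flat$ minimally. If $b\subset P^\flat$, then it is not moved
left, as it is not of type (1). Otherwise let $a$ be the part of $b$ up to its
first crossing, and let $\ell$ be the exit containing $e(a)$. By minimality the
lift of $b$ crosses $\ell$ only once, so $e(b)$ lies in the shadow of $\ell$.
The arc $a$ ends on a non-binding component and has neither type (1) nor type
(2), so $\wt f(e(a))>e(a)$. Thus either $\wt f(\ell)$ is an exit to the right of
$\ell$, or $\wt f$ translates $\ell$ to the right. By lemma \ref{shadow}, $f$
moves $b$ right.

\medskip
Every left-veering arc of $(\pi,\theta)$ starts on a circle treated in case 2 or
case 3, so the theorem follows.
\end{proof}

\begin{cor}\label{ot}
If $\pi$ has a left-veering arc, then $\xi_\pi$ is overtwisted.
\end{cor}

\begin{proof}
By theorem \ref{compare}, for some framing the monodromy of $O(\pi,\theta)$
moves an arc left. This open book supports $\xi_\pi$, so theorem \ref{hkmthm}
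applies.
\end{proof}

\begin{proof}[Proof of theorem \ref{criterion}]
By corollary \ref{ot}, every spinal open book supporting a tight structure is
right-veering. By theorem \ref{hkmthm}, an overtwisted structure is supported by
an ordinary open book with a left-veering arc. This proves the first statement,
and theorem \ref{main} turns it into the second.
\end{proof}

\section{Two families of examples}\label{examples}

When no vertebra is a disk, it is enough to look at the given spinal open book.
Which of these structures are overtwisted is essentially known; compare the
discussion of planar $0$-torsion in \cite{wendl,lvw}. We include the argument
because it shows that an arc starting on such a vertebra cannot detect
overtwistedness by being moved left.

\begin{thm}\label{nodisks}
Suppose that no vertebra of $\pi$ is a disk. Then the following are equivalent:
$\xi_\pi$ is overtwisted; $\pi$ has a left-veering arc; some but not all of the
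pages are disks.
\end{thm}

\begin{proof}
A component of the paper with disk pages is adjacent to only one vertebra. So if
some vertebra has only disk pages at its boundary, then all pages are disks,
because $M$ is connected. Hence, when some but not all pages are disks, there is
a left-veering arc of type (3), and $\xi_\pi$ is overtwisted by corollary
\ref{ot}. It remains to prove tightness in the other two situations.

If all pages are disks, then the monodromy of $O(\pi,\theta)$ is a product of
positive Dehn twists, by the simplification made in section \ref{veering}. So
$\xi_\pi$ is Stein fillable \cite{giroux}, and therefore tight.

If no page is a disk, then the tori between the spine and the paper are
incompressible on both sides, so every component of $M_\Sigma$ and of $M_P$ is
$\pi_1$-injective. A closed Reeb orbit of a Giroux form either covers a fiber of
the spine, or lies in the paper and has positive degree over $S^1$. Neither kind
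is contractible. By Hofer's theorem \cite{hofer}, that every Reeb flow on a
closed overtwisted three-manifold has a contractible closed orbit, $\xi_\pi$ is
tight.
\end{proof}

The construction can also be read backwards, to decide the tightness of some
ordinary open books. Let $\Gamma$ be a finite connected bipartite graph with at
least one edge, with a genus $g_v\ge0$ assigned to each vertex $v$. Write $d_v$
for the degree of $v$. Take a surface of genus $g_v$ with $d_v$ boundary circles
for each vertex, and form one interior connected sum for each edge. Call the
result $S_\Gamma$. Let $f_\Gamma$ be the product of a positive Dehn twist about
each boundary circle and a negative Dehn twist about each connected sum circle.
This is Gay's open book \cite{gay} for a configuration of symplectic surfaces of
self-intersection zero with intersection graph $\Gamma$. Call a vertex a
\emph{spherical leaf} if $g_v=0$ and $d_v=1$.

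\begin{cor}
The open book $(S_\Gamma,f_\Gamma)$ supports a tight contact structure if and
only if either $\Gamma$ has no spherical leaf, or some vertex has only spherical
leaves as neighbors.
\end{cor}

\begin{proof}
Let $F_v$ have genus $g_v$ and $d_v$ boundary circles. Glue the manifolds
$F_v\times S^1$ along boundary tori according to the edges of $\Gamma$,
exchanging the two circle factors. Declare either class of vertices to be the
spine, and the other to be the paper. With the product framing this is a spinal
open book $\pi$ with trivial monodromy and all multiplicities one. By theorem
\ref{page}, stabilizing along every vertebra gives $(S_\Gamma,f_\Gamma)$.

If there is no spherical leaf, then no page or vertebra is a disk, and the
structure is tight by theorem \ref{nodisks}. Otherwise choose the classes so
that some spherical leaf is a page, and let $w$ be its neighbor. If $w$ has a
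neighbor which is not a spherical leaf, then $F_w$ contains a left-veering arc
of type (3), and the structure is overtwisted. Finally, if some vertex has only
spherical leaves as neighbors, then $\Gamma$ is a star. Each negative twist then
cancels the boundary twist of a leaf, so $f_\Gamma$ is a product of positive
twists and the structure is tight.
\end{proof}

\begin{rem}
The overtwisted cases of this corollary are contained in \cite[Theorem
6.2]{goodman}. The stars above with three or more edges should be added to the
exceptions listed there.
\end{rem}

\end{document}
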